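\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newenvironment{proof}[1][Proof]{\par\noindent{\bf #1. }}{\hfill$\Box$\par\medskip}
\newcommand{\PP}{\mathbb P}
\newcommand{\WW}{\mathbb W}
\newcommand{\U}{\mathcal U}
\newcommand{\R}{\mathcal R}
\newcommand{\CL}{\mathcal L}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\res}{\!\upharpoonright\!}
\newcommand{\eps}{\varepsilon}
\newcommand{\Clop}{\mathop{\rm Clop}\nolimits}
\begin{document}

\begin{center}
{\large\bf PRODUCTS OF TREE FORCINGS PRESERVING P-POINTS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Let $\PP_i$, $i\in\omega$, be analytic families of finitely branching trees, ordered by inclusion and satisfying the bounding version of Axiom A. Assuming CH, we show that if each $\PP_i$ preserves P-points, then the full support product $\prod_i\PP_i$ preserves P-points and, hence, adds no splitting reals. Thus the partition theorem of Halpern, L\"auchli and Laver extends from perfect trees to all such families. The result fails for the weaker property of adding no splitting reals: we construct a forcing of the same kind which has this property and preserves Baire category, while its square adds a splitting real.
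\end{abstract}

\section{Introduction}

The subject of this paper is the side-by-side products of posets consisting of finitely branching trees, which we identify with their sets of branches. Let $X=\prod_{n\in\omega}L_n$, where the sets $L_n$ are finite and non-empty, and for $\sigma\in\prod_{n<k}L_n$ let $[\sigma]=\{x\in X:\sigma\subset x\}$. By a {\it tree forcing} on $X$ we mean a non-empty family $\PP$ of non-empty closed subsets of $X$, ordered by inclusion, such that $p\cap[\sigma]\in\PP$ whenever $p\in\PP$ and $p\cap[\sigma]\neq\emptyset$. It is {\it analytic} if it is an analytic subset of the hyperspace of $X$. It {\it has fusion} if there are pre-orders $\leq_n$, $n\in\omega$, on $\PP$ such that

\medskip
(F1) $q\leq_{n+1}p$ implies $q\leq_np$, which implies $q\subset p$;

(F2) if $p_{n+1}\leq_np_n$ for all $n$, then there is $q$ such that $q\leq_np_n$ for all $n$;

(F3) if $D$ is dense below $p$ and $n\in\omega$, then some $q\leq_np$ is covered by finitely many elements of $D$.

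\medskip\noindent
This is the form of Baumgartner's Axiom A \cite{Bau} commonly used to show that a forcing is $\omega^\omega$-bounding. The Sacks and the Silver forcing are the basic examples.

A forcing {\it preserves} an ultrafilter $\U$ on $\omega$ if $\U$ generates an ultrafilter in each generic extension. Such a forcing adds no {\it splitting real}, that is, no subset of $\omega$ dividing each infinite ground model subset of $\omega$ into two infinite parts. By Blass and Shelah \cite{BS}, the preservation of P-points passes to countable support iterations of proper posets. For products the classical result is the following one, due to Halpern and L\"auchli \cite{HL} for finite $N$ and to Laver \cite{Lav} for $N=\omega$.

\begin{theorem}\label{HLL}
If $p_i\subset 2^\omega$, $i<N\leq\omega$, are perfect sets and $c_n:\prod_ip_i\to2$, $n\in\omega$, are continuous, then there are perfect sets $q_i\subset p_i$, an infinite $A\subset\omega$ and $\eps<2$ such that $c_n(x)=\eps$ for all $n\in A$ and $x\in\prod_iq_i$. Consequently, the product of $N$ copies of the Sacks forcing adds no splitting reals.
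\end{theorem}

We consider the problem whether this is an instance of a general preservation theorem, whose assumptions concern only the separate factors. Some care is needed, since even properness can fail in a product of two Borel posets \cite{RSS}. Zapletal showed that products of definable proper posets which are bounding and preserve Baire category retain these properties \cite{Zrect,Zbook}. In \cite{Zabs} he pointed out that Laver's argument is specific to the Sacks forcing, and announced a productive sufficient condition for adding no splitting reals. It rests on a theorem of Di Prisco, Llopis and Todor\v cevi\'c \cite{DLT}, later extended by Shelah and Zapletal \cite{SZ}. Further product theorems, for posets arising from finitary hypergraphs and countable group actions, are given in \cite{Zhyp}. By \cite{Zpp}, for suitably definable proper posets, preserving P-points amounts to adding no splitting reals and having the weak Laver property.\footnote{The unpublished sequel \cite{Zpp2} announces iteration and product theorems related to this characterization, and counterexamples to their strengthenings. We have seen only its beginning and cannot exclude an overlap with it. Nothing from it is used here.}

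Our main result requires no group action and no product structure inside the conditions.

\begin{theorem}[CH]\label{main}
For $i<N\leq\omega$ let $\PP_i$ be an analytic tree forcing on $X_i$ which has fusion and preserves P-points. Then

(a) If $p_i\in\PP_i$, the functions $c_n:\prod_iX_i\to2$, $n\in\omega$, are continuous and $\U$ is a P-point, then there are $q_i\in\PP_i$ with $q_i\subset p_i$, a set $A\in\U$ and $\eps<2$ such that $c_n(x)=\eps$ for all $n\in A$ and $x\in\prod_iq_i$;

(b) The full support product $\prod_i\PP_i$ is proper, is $\omega^\omega$-bounding and preserves P-points. In particular, it adds no splitting reals.
\end{theorem}

The Continuum Hypothesis serves only to provide enough P-points. The next theorem, proved in ZFC, shows that it does not suffice to assume that the factors add no splitting reals, even when the product is well behaved.

\begin{theorem}\label{example}
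There is a Borel tree forcing $\WW$ with fusion which adds no splitting reals and preserves Baire category and all selective ultrafilters, such that $\WW\times\WW$ is proper and $\omega^\omega$-bounding and adds a splitting real.
\end{theorem}

In Sections \ref{S3} and \ref{S4} we show that the conditions of a forcing preserving P-points can be approximated by finite sets with a Ramsey property. Each step of the approximation costs a passage to a smaller condition, and the Kunen--Martin theorem removes this cost. The resulting structure passes to products, where the Galvin--Glazer method of idempotents applies (Section \ref{S5}). Fusion lets us repeat the approximation transfinitely many times, and we do not know whether it can be weakened to properness together with the bounding property. Theorem \ref{main}(b) is proved in Section \ref{S6} and Theorem \ref{example} in Section \ref{S7}.

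\section{Preliminaries}\label{S2}

By $\dot x$ we denote the name for the generic point of a tree forcing, and by $\Clop(K)$ the algebra of clopen subsets of a space $K$. For a set $Y$, $\beta Y$ is the compact space of all ultrafilters on $Y$, principal ones included. Any topology on $Y$ is ignored here, and $\Clop(\beta Y)$ is identified with $P(Y)$. P-points are non-principal. For a $\sigma$-ideal $I$ of Borel sets, $P_I$ is the poset of Borel sets not in $I$, ordered by inclusion.

Let $\PP$ be a tree forcing with fusion and $p^*\in\PP$. A set $D\subset\PP$ will be called {\it strongly dense below $p^*$} if it is downwards closed and for each condition $p\subset p^*$ and each $n$ there is $q\in D$ with $q\leq_np$. Let $I_\PP$ be the family of Borel sets containing no element of $\PP$.

\begin{lemma}\label{basic}
Let $\PP$ be a tree forcing with fusion. Then

(a) If $O$ is clopen, then $p\Vdash\dot x\in O$ iff $p\subset O$. A condition covered by finitely many conditions forcing a statement forces that statement;

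(b) A countable intersection of sets strongly dense below $p^*$ is strongly dense below $p^*$;

(c) $\PP$ is proper and $\omega^\omega$-bounding;

(d) $I_\PP$ is a $\sigma$-ideal and $\PP$ is dense in $P_{I_\PP}$.
\end{lemma}

\begin{proof}
(a) If $p\not\subset O$, then some condition $p\cap[\sigma]$ is disjoint from $O$. If $q'\subset r_1\cup\dots\cup r_m$, then some $r_j$ has non-empty interior relative to $q'$ and so contains a condition $q'\cap[\sigma]$. Thus a finite cover of $q$ by conditions is predense below $q$.

(b) Given the sets $D_k$, $p$ and $n$, let $p_0=\dots=p_n=p$, choose $p_{n+k+1}\leq_{n+k}p_{n+k}$ in $D_k$ and apply (F2).

(c) By (a), $\PP$ satisfies Axiom A with finite predense sets.

(d) Call $B\subset X$ measurable if the conditions contained in $B$ or disjoint from $B$ form a dense set. Closed sets are measurable, and so are complements of measurable sets. Suppose that $B_k$, $k\in\omega$, are measurable and that no condition below $p$ is contained in any $B_k$. Then the set of conditions disjoint from $B_k$ is dense below $p$ and, by (F3), strongly dense below $p$. By (b), some $q\subset p$ is disjoint from $\bigcup_kB_k$. It follows that all Borel sets are measurable and that $I_\PP$ is closed under countable unions. The density of $\PP$ is evident.
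\end{proof}

We will use the following known statements. The first one is proved by a recursion of length $\omega_1$, since a decreasing sequence of sets outside an $F_\sigma$ ideal has a pseudo-intersection outside it. For (b) see \cite[Sections 4.4 and 4.5]{BJ}, for (c) see \cite[Theorem 31.1]{Kec} and for (d) see \cite[Theorem 2.5]{HS}.

\begin{fact}\label{known}
(a) (CH) Each proper $F_\sigma$ ideal on a countable set containing all finite sets is disjoint from some P-point.

(b) Let $\U$ be a P-point and consider the game in which, in round $k$, player I plays $A_k\in\U$ and player II plays a finite set $a_k\subset A_k$. For each strategy of player I there is a play following it with $\bigcup_ka_k\in\U$. If $\U$ is selective, the same holds when the sets $a_k$ are required to be singletons.

(c) (Kunen--Martin) A well-founded analytic relation on a Polish space has countable rank.

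(d) (Ellis) A non-empty compact Hausdorff semigroup in which all the maps $\theta\mapsto\theta\eta$ are continuous contains an idempotent.
\end{fact}

\begin{lemma}\label{compact}
Let $Y_1,\dots,Y_m$ be non-empty sets and $\mathcal G$ a family of tuples $\la H_1,\dots,H_m\ra$ of finite sets $H_i\subset Y_i$. The following are equivalent.

(i) There are $u_i\in\beta Y_i$ such that, whenever $E_i\in u_i$ for all $i$, some tuple in $\mathcal G$ satisfies $H_i\subset E_i$ for all $i$.

(ii) For each $r\geq1$ there are finite sets $G_i\subset Y_i$ such that, whenever each $G_i$ is colored with $r$ colors, some tuple in $\mathcal G$ consists of monochromatic sets $H_i\subset G_i$.
\end{lemma}

\begin{proof}
If (ii) fails for $r$, then by compactness there are $r$-colorings of the sets $Y_i$ for which no tuple in $\mathcal G$ consists of monochromatic sets. Each ultrafilter contains a color class, so (i) fails.

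If (i) fails, then $\prod_i\beta Y_i$ is covered by finitely many clopen boxes $\prod_iE_i$, for each of which no tuple in $\mathcal G$ satisfies $H_i\subset E_i$ for all $i$. Color $Y_i$ by the atoms of the algebra generated by the $i$-th sides of these boxes. Each product of color classes lies in one of the boxes, so (ii) fails.
\end{proof}

\section{Slaloms and finite approximations}\label{S3}

In this and the next section we assume CH, and $\PP$ is a tree forcing on $X$ which has fusion and preserves P-points. The first lemma is a version of the weak Laver property. That this property follows from the preservation of P-points is due to Zapletal \cite{Zpp}; we also need to control the orders $\leq_n$.

\begin{lemma}\label{slalom}
For $m\geq1$ let $\tau_m$ be a name for an element of a ground model set $J_m$. For each $p\in\PP$ and $n\in\omega$ there are $q\leq_np$, an infinite set $A$ of positive integers and sets $S_m\in[J_m]^{\leq m}$, $m\in A$, such that $q\Vdash\tau_m\in S_m$ for all $m\in A$.
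\end{lemma}

\begin{proof}
By (F3) and Lemma \ref{basic}, after passing to a $\leq_n$-extension of $p$ we can assume that the sets $J_m$ are finite. Let
$$Z=\{\la m,S\ra:m\geq1,\ S\in[J_m]^{\leq m}\}.$$
The finite subsets of $Z$ and the sets $Z_g=\{\la m,S\ra\in Z:g(m)\notin S\}$, for $g\in\prod_mJ_m$, generate an ideal. It is $F_\sigma$, since the sets $Z_g$ form a compact family. It is proper, since for $m\geq r$ the pair $\la m,\{g_1(m),\dots,g_r(m)\}\ra$ is not in $Z_{g_1}\cup\dots\cup Z_{g_r}$. Let $\mathcal W$ be a P-point on $Z$ disjoint from this ideal.

If $B\in\mathcal W$, then for some $m$ the sets $S$ with $\la m,S\ra\in B$ cover $J_m$, since otherwise $B\subset Z_g$ for some $g$. So it is forced that $\{\la m,S\ra\in Z:\tau_m\in S\}$ meets each element of $\mathcal W$ and hence, as $\mathcal W$ is preserved, contains one. By (F3) and Lemma \ref{basic}(a), intersecting finitely many elements of $\mathcal W$ we obtain $B\in\mathcal W$ and $q\leq_np$ such that $q\Vdash\tau_m\in S$ for all $\la m,S\ra\in B$. Since $B$ is infinite, infinitely many $m$ occur in it.
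\end{proof}

\begin{lemma}\label{approx}
Let $K$ be a compact zero-dimensional Hausdorff space, $\mathcal Q$ a finite clopen partition of $K$ and $\CL_t\subset\Clop(K)$, $t\in T$, finitely many upwards closed families. Let $\dot u$ be a name for an ultrafilter of the ground model algebra $\Clop(K)$. For each $p\in\PP$ and $n\in\omega$ there are $q\leq_np$, finitely many disjoint non-empty clopen sets $C_i$ and points $a_i\in K$ such that

(i) $q\Vdash\bigcup_iC_i\in\dot u$;

(ii) each set $C_i\cup\{a_i\}$ is contained in an element of $\mathcal Q$;

(iii) if $S$ is a set of indices, $t\in T$ and $\bigcup_{i\in S}C_i\in\CL_t$, then every clopen set containing $\{a_i:i\in S\}$ belongs to $\CL_t$.
\end{lemma}

\begin{proof}
Let $m\geq1$ and $a=\la a_i:i<m\ra\in K^m$. There are only finitely many pairs $\la S,t\ra$ with $S\subset m$ and $t\in T$, so we can choose clopen sets $N^a_i\ni a_i$, each contained in an element of $\mathcal Q$, such that $\bigcup_{i\in S}N^a_i\notin\CL_t$ whenever some clopen set containing $\{a_i:i\in S\}$ is not in $\CL_t$. Finitely many of the boxes $\prod_{i<m}N^a_i$ cover $K^m$. Let $\mathcal P_m$ be the partition of $K$ generated by their sides.

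If $C_0,\dots,C_{m-1}\in\mathcal P_m$, then $\prod_iC_i$ lies in one of these boxes. The corresponding tuple $a$ satisfies (ii) and, since the families $\CL_t$ are upwards closed, (iii). Repeating a cell and then discarding the extra indices, we get the same conclusion for fewer than $m$ cells.

Let $\tau_m$ be a name for the element of $\mathcal P_m$ belonging to $\dot u$. We apply Lemma \ref{slalom}, fix one $m\in A$ and let the sets $C_i$ enumerate $S_m$.
\end{proof}

\section{Finite sets supporting conditions}\label{S4}

Now we assume in addition that $\PP$ is analytic. We fix $p^*\in\PP$ and a continuous map $\Phi$ from $\omega^\omega$ onto the analytic set $\{p\in\PP:p\subset p^*\}$. The aim of this section is the following theorem.

\begin{theorem}\label{scheme}
There are a set $\R$ of pairs $\la s,F\ra$, where $s\in\omega^{<\omega}$ and $F\subset X$ is finite and non-empty, and an endomorphism $\theta$ of the Boolean algebra $P(X)$ such that

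(R1) $\la\emptyset,\{x\}\ra\in\R$ for some $x\in X$;

(R2) if $\la s,F\ra\in\R$ and $O\supset F$ is clopen, then $\Phi(z)\subset O$ for some $z\supset s$;

(R3) $\theta(O)=O$ for each clopen set $O$;

(R4) if $\la s,F\ra\in\R$ and $F\subset\theta(E)$, then there is $\la s',F'\ra\in\R$ such that $s\subsetneq s'$ and $F'\subset E$.
\end{theorem}

We prove it after two lemmas, for which we need some terminology. For a condition $p\subset p^*$ let
$$\Sigma(p)=\{\la s,O\ra\in\omega^{<\omega}\times\Clop(X):\exists z\supset s\ \ \Phi(z)\subset p\cap O\}.$$
Let $\Sigma$ be any subset of the countable set $\omega^{<\omega}\times\Clop(X)$. A finite set $F\subset X$ {\it supports $s$ in $\Sigma$} if $\la s,O\ra\in\Sigma$ for all clopen $O\supset F$. A set $E\subset X$ is {\it $(s,\Sigma)$-large} if some finite subset of $E$ supports $s^\frown j$ in $\Sigma$, for some $j\in\omega$. Let $T_k$ be the finite set of sequences of length at most $k$ with entries less than $k$.

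We write $\Sigma'\lhd\Sigma$ if $\Sigma'\subset\Sigma$ and for each $k\in\omega$ there is a locally constant map $h:X\to\beta X$ such that

\medskip
(H1) $[x\res k]\in h(x)$ for all $x\in X$;

(H2) if $s\in T_k$ and $\la s,O\ra\in\Sigma'$, then each $E\in\bigcap_{x\in O}h(x)$ is $(s,\Sigma)$-large.

\medskip\noindent
Clearly, $\Sigma''\subset\Sigma'\lhd\Sigma$ implies $\Sigma''\lhd\Sigma$.

\begin{lemma}\label{analytic}
The relation $\lhd$ is analytic.
\end{lemma}

\begin{proof}
Fix $k$. A locally constant map satisfying (H1) is given by a number $l\geq k$ and ultrafilters $u_\sigma$ on the sets $Y_\sigma=[\sigma\res k]$, for $\sigma\in\prod_{n<l}L_n$. Let $\mathcal G$ be the family of tuples of finite sets $H_\sigma\subset Y_\sigma$ such that
\begin{equation}\label{E1}
\textstyle\bigcup\{H_\sigma:[\sigma]\cap O\neq\emptyset\}\mbox{ is $(s,\Sigma)$-large, whenever $s\in T_k$ and }\la s,O\ra\in\Sigma'.
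\end{equation}
Only finitely many pairs $\la s,\{\sigma:[\sigma]\cap O\neq\emptyset\}\ra$ occur here, and largeness is witnessed by finite sets. So (H2) says exactly that the ultrafilters $u_\sigma$ satisfy (i) of Lemma \ref{compact} for $\mathcal G$. Thus $\Sigma'\lhd\Sigma$ iff $\Sigma'\subset\Sigma$ and for each $k$ there is $l\geq k$ for which (ii) of Lemma \ref{compact} holds. Condition (\ref{E1}) is Borel in $\Sigma'$, $\Sigma$ and the points of the sets $H_\sigma$. The remaining quantifiers range over countable sets, except for an existential quantifier over finite tuples of points of $X$.
\end{proof}

\begin{lemma}\label{step}
For each condition $p\subset p^*$ and each $n\in\omega$ there is $q\leq_np$ such that $\Sigma(q)\lhd\Sigma(p)$.
\end{lemma}

\begin{proof}
We apply Lemma \ref{approx} twice, first to the space $X$ and then to $\beta X$.

\medskip\noindent
{\bf Claim 1.} There are $p'\leq_np$ and locally constant maps $\varphi_k:X\to X$, $k\in\omega$, such that $\varphi_k(x)\res k=x\res k$ for all $x$, and
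\begin{equation}\label{E2}
\varphi_k[\Phi(z)]\mbox{ supports $s$ in $\Sigma(p)$, whenever $s\in T_k$, $s\subset z$ and }\Phi(z)\subset p'.
\end{equation}

\noindent
{\it Proof of Claim 1.} By Lemma \ref{basic}(b) it suffices to show that, for fixed $k$, the set of conditions $p'\subset p$ admitting such a map $\varphi_k$ is strongly dense below $p$. This set is downwards closed. Given a condition $r\subset p$ and $m\in\omega$, we apply Lemma \ref{approx} to $K=X$, the partition into cylinders of length $k$, the families
$$\CL_s=\{O:\la s,O\ra\in\Sigma(p)\},\qquad s\in T_k,$$
and the ultrafilter of clopen sets containing $\dot x$. We obtain $p'\leq_mr$, sets $C_i$ and points $a_i$. By (i) and Lemma \ref{basic}(a) we have $p'\subset\bigcup_iC_i$. Let $\varphi_k(x)=a_i$ for $x\in C_i$, and for the remaining $x$ let $\varphi_k(x)$ be a point of $[x\res k]$ depending only on $x\res k$. By (ii), $\varphi_k(x)\res k=x\res k$.

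If $s$ and $z$ are as in (\ref{E2}) and $S=\{i:C_i\cap\Phi(z)\neq\emptyset\}$, then $z$ witnesses that $\bigcup_{i\in S}C_i\in\CL_s$. By (iii), the set $\varphi_k[\Phi(z)]=\{a_i:i\in S\}$ supports $s$ in $\Sigma(p)$. \hfill$\Box$

\medskip\noindent
{\bf Claim 2.} For each $k$, the set of conditions $q\subset p'$ for which some locally constant map $h$ satisfies (H1) and (H2), with $\Sigma'=\Sigma(q)$ and $\Sigma=\Sigma(p)$, is strongly dense below $p'$.

\medskip\noindent
{\it Proof of Claim 2.} The set is downwards closed. Let $r\subset p'$ be a condition and $m\in\omega$. Let $\U$ be a P-point on $\omega$, and let $\dot u$ be a name for the family of ground model sets $E\subset X$ such that $\{l:\varphi_l(\dot x)\in E\}$ contains an element of $\U$. Since $\U$ is preserved, $\dot u$ is forced to be an ultrafilter of the ground model algebra $P(X)$. We apply Lemma \ref{approx} to $K=\beta X$, the partition given by the cylinders of length $k$, the name $\dot u$ and the families
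$$\CL_s=\{E\subset X:E\mbox{ is $(s,\Sigma(p))$-large}\},\qquad s\in T_k.$$
We obtain $r'\leq_mr$, disjoint sets $C_i\subset X$ and ultrafilters $u_i\in\beta X$.

The sets $\varphi_l^{-1}[C_i]$ are clopen. So, by (i) and Lemma \ref{basic}(a), the conditions $r''$ for which there are $i$ and $A\in\U$ with $\varphi_l[r'']\subset C_i$ for all $l\in A$ are dense below $r'$. By (F3) there are $q\leq_mr'$ and a single $A\in\U$ such that for each $x\in q$ there is an index $i(x)$ satisfying
\begin{equation}\label{E3}
\varphi_l(x)\in C_{i(x)}\mbox{ for all }l\in A.
\end{equation}
Fix $l_0\in A$ with $l_0\geq k$. Let $h(x)=u_i$ if $\varphi_{l_0}(x)\in C_i$ and, if there is no such $i$, let $h(x)$ be the principal ultrafilter at $\varphi_{l_0}(x)$. Then $h$ is locally constant, and $h(x)=u_{i(x)}$ for $x\in q$. Since $\varphi_{l_0}(x)\in[x\res k]$, (H1) follows from (ii).

For (H2), let $s\in T_k$, $s\subset z$ and $\Phi(z)\subset q\cap O$, and put $S=\{i(x):x\in\Phi(z)\}$. Choose $l\in A$ so large that $s'=z\res(|s|+1)$ belongs to $T_l$. By (\ref{E2}) the finite set $\varphi_l[\Phi(z)]$ supports $s'$ in $\Sigma(p)$, and by (\ref{E3}) it is contained in $\bigcup_{i\in S}C_i$. Thus $\bigcup_{i\in S}C_i\in\CL_s$, and (iii) gives
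$\bigcap_{x\in O}h(x)\subset\bigcap_{i\in S}u_i\subset\CL_s$. \hfill$\Box$

\medskip\noindent
By Claim 2 and Lemma \ref{basic}(b), some $q\leq_np'$ works for all $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{scheme}]
Let $\mathcal A$ be the family of sets $\Sigma\subset\Sigma(p^*)$ in which some singleton supports $\emptyset$. It is analytic. It contains $\Sigma(p)$ for each condition $p\subset p^*$, since every neighborhood of a point of $p$ contains a condition $p\cap[\sigma]$. First we show that $\mathcal A$ contains an infinite sequence
\begin{equation}\label{E4}
\Sigma_0\lhd\Sigma_1\lhd\Sigma_2\lhd\cdots.
\end{equation}
Suppose not. By Lemma \ref{analytic} and Fact \ref{known}(c) there are $\gamma<\omega_1$ and $\rho:\mathcal A\to\gamma$ such that $\Sigma'\lhd\Sigma$ implies $\rho(\Sigma)<\rho(\Sigma')$. By induction on $\alpha<\omega_1$ we show that
$$D_\alpha=\{q\in\PP:q\subset p^*\mbox{ and }\rho(\Sigma(q'))\geq\alpha\mbox{ for all conditions }q'\subset q\}$$
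is strongly dense below $p^*$. This is trivial for $\alpha=0$, and the limit step is Lemma \ref{basic}(b). For the successor step, given $p$ and $n$, choose $p'\leq_np$ in $D_\alpha$ and, by Lemma \ref{step}, $q\leq_np'$ with $\Sigma(q)\lhd\Sigma(p')$. Then $\Sigma(q')\lhd\Sigma(p')$ for all $q'\subset q$, so $q\in D_{\alpha+1}$. In particular $D_\gamma\neq\emptyset$, which is impossible.

Fix a sequence (\ref{E4}), and let $\R$ be the set of pairs $\la s,F\ra$ such that $F$ supports $s$ in some $\Sigma_l$. Since $\Sigma_l\in\mathcal A$, each such $F$ is non-empty, and (R1) and (R2) hold. Let $h_l$ be a map witnessing $\Sigma_l\lhd\Sigma_{l+1}$ for $k=l$, let $\U$ be a non-principal ultrafilter on $\omega$ and let
$$\theta(E)=\big\{x\in X:\{l:E\in h_l(x)\}\in\U\big\}.$$
This is a Boolean endomorphism of $P(X)$. If $O$ is clopen, then by (H1), for all large $l$, we have $O\in h_l(x)$ iff $x\in O$. This gives (R3).

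Finally, let $\la s,F\ra\in\R$ and $F\subset\theta(E)$. Since $F$ is finite and the sets $\Sigma_l$ increase, there is $l$ such that $s\in T_l$, $F$ supports $s$ in $\Sigma_l$, and $E\in h_l(x)$ for all $x\in F$. The set $O=\{x:E\in h_l(x)\}$ is clopen and contains $F$, so $\la s,O\ra\in\Sigma_l$. By (H2), $E$ is $(s,\Sigma_{l+1})$-large, which gives (R4).
\end{proof}

\section{Idempotents and the partition theorem}\label{S5}

Let $\PP_i$, $p_i$, $c_n$ and $\U$ be as in Theorem \ref{main}(a). For $i<N$ let $\Phi_i$, $\R_i$ and $\theta_i$ be given by Section \ref{S4} for $\PP_i$ and $p^*=p_i$. In this section $X=\prod_{i<N}X_i$.

A {\it state} is a sequence $t=\la\la s_i,F_i\ra:i<N\ra\in\prod_i\R_i$ such that the set $F(t)=\prod_iF_i$ is finite. For a finite set $J\subset N$, a state $t'$ is a {\it $J$-extension} of $t$ if $s_i\subset s_i'$ for all $i$ and $s_i\neq s_i'$ for all $i\in J$.

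\begin{lemma}\label{idem}
There is an endomorphism $\theta$ of $P(X)$ such that $\theta\circ\theta=\theta$, $\theta$ fixes all clopen sets and, for each finite $J\subset N$,
\begin{equation}\label{E5}
\mbox{each state $t$ with $F(t)\subset\theta(E)$ has a $J$-extension $t'$ with }F(t')\subset E.
\end{equation}
\end{lemma}

\begin{proof}
The Boolean endomorphisms of $P(X)$ form a closed subspace of $2^{P(X)\times X}$, with subbasic clopen sets $\{\theta:x\in\theta(E)\}$, and for each $\eta$ the map $\theta\mapsto\theta\circ\eta$ is continuous. Let $K_J$ be the set of endomorphisms which fix all clopen sets and satisfy (\ref{E5}). It is closed, since for fixed $t$ and $E$ the condition $F(t)\subset\theta(E)$ is clopen and the conclusion does not involve $\theta$. The identity belongs to $K_\emptyset$. Applying (\ref{E5}) twice we obtain
\begin{equation}\label{E6}
K_J\circ K_{J'}\subset K_{J\cup J'}\subset K_J\cap K_{J'}.
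\end{equation}

We show that $K_{\{i\}}\neq\emptyset$. For $x\in X$ and $E\subset X$ let $E_x$ be the set of $y\in X_i$ such that replacing the $i$-th coordinate of $x$ by $y$ gives a point of $E$, and let
$$\hat\theta_i(E)=\{x\in X:x(i)\in\theta_i(E_x)\}.$$
This is an endomorphism, and it fixes clopen sets by (R3). Suppose that $F(t)\subset\hat\theta_i(E)$. Since $F(t)$ is a product and $E_x$ does not depend on $x(i)$, we have $F_i\subset\theta_i(E_x)$ for all $x\in F(t)$. As $F(t)$ is finite, $F_i\subset\theta_i(\bigcap_{x\in F(t)}E_x)$. By (R4) there is $\la s_i',F_i'\ra\in\R_i$ with $s_i\subsetneq s_i'$ and $F_i'\subset\bigcap_{x\in F(t)}E_x$. Putting this pair in the $i$-th place of $t$ we get an $\{i\}$-extension $t'$ with $F(t')\subset E$. So $\hat\theta_i\in K_{\{i\}}$.

By (\ref{E6}) and compactness, $\bigcap_JK_J$ is a non-empty compact semigroup, and we apply Fact \ref{known}(d).
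\end{proof}

What remains is a variant of the Galvin--Glazer proof of Hindman's theorem (see \cite{HS}).

\medskip
\begin{proof}[Proof of Theorem \ref{main}(a)]
Let $\theta$ be as in Lemma \ref{idem}. By (R1) there is a state $t_0$ such that $F(t_0)$ is a singleton. The sets
$$E_\eps=\big\{x\in X:\{n:c_n(x)=\eps\}\in\U\big\},\qquad\eps<2,$$
partition $X$, so $F(t_0)\subset\theta(E_\eps)$ for some $\eps$. Let $E=E_\eps$. For each clopen set $O$ we have
\begin{equation}\label{E7}
\theta(E\cap\theta(E)\cap O)=\theta(E)\cap O.
\end{equation}

We describe a strategy for player I in the game of Fact \ref{known}(b). Before round $k$ he has a state $t_k$ and a clopen set $O_k$ with $F(t_k)\subset\theta(E)\cap O_k$, where $O_0=X$. By (\ref{E5}) and (\ref{E7}) he can choose a $\{i<N:i\leq k\}$-extension $t_{k+1}$ of $t_k$ such that
$$F(t_{k+1})\subset E\cap\theta(E)\cap O_k.$$
He plays $A_k=\{n:c_n(x)=\eps\mbox{ for all }x\in F(t_{k+1})\}$, which belongs to $\U$ because $F(t_{k+1})$ is a finite subset of $E$. If player II answers with $a_k$, he puts $O_{k+1}=O_k\cap\bigcap_{n\in a_k}c_n^{-1}[\{\eps\}]$. Then $F(t_{k+1})\subset\theta(E)\cap O_{k+1}$ and he can continue.

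Fix a play following this strategy such that $A=\bigcup_ka_k\in\U$, and write $t_k=\la\la s^k_i,F^k_i\ra:i<N\ra$. Then $z_i=\bigcup_ks^k_i\in\omega^\omega$, and $q_i=\Phi_i(z_i)$ is a condition below $p_i$. It suffices to show that $\prod_iq_i\subset O_k$ for each $k$.

For $l\geq k$ we have $\prod_iF^l_i\subset O_k$, so by compactness there are clopen sets $V_i\supset F^l_i$ with $\prod_iV_i\subset O_k$. By (R2) there are $z^l_i\supset s^l_i$ such that $\prod_i\Phi_i(z^l_i)\subset O_k$. As $l\to\infty$ we have $z^l_i\to z_i$ and hence $\Phi_i(z^l_i)\to q_i$, for each $i$. So every point of $\prod_iq_i$ is a limit of points of the closed set $O_k$.
\end{proof}

\section{P-points are preserved}\label{S6}

To pass from continuous colorings to arbitrary names we use Zapletal's theorem on products. A forcing {\it preserves Baire category} if the non-meager sets of reals of the ground model remain non-meager.

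\begin{fact}[Zapletal]\label{rect}
For $i<N\leq\omega$ let $I_i$ be a $\sigma$-ideal on a compact metrizable space such that $P_{I_i}$ is proper and $\omega^\omega$-bounding, preserves Baire category and has a dense subset which is an analytic family of compact sets. Then $\prod_iP_{I_i}$ is proper and $\omega^\omega$-bounding. Moreover, for each name $\tau$ for an element of $2^\omega$ there are densely many conditions $\la p_i:i<N\ra$, with all $p_i$ compact, forcing that $\tau$ is the image of the generic point under some ground model continuous function $\prod_ip_i\to2^\omega$.
\end{fact}

This is \cite[Theorem 5.2.6]{Zbook} (see also \cite{Zrect}), combined with the continuous reading of names in bounding posets \cite[Section 3.3]{Zbook}. There the ideals are assumed to be ${\bf\Pi}^1_1$ on ${\bf\Sigma}^1_1$, which for proper bounding quotients is equivalent to the definability assumption above (see \cite[Section 4]{Zrect}).

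The next lemma adapts the usual argument for posets with the Sacks property.

\begin{lemma}[CH]\label{category}
A tree forcing with fusion which preserves P-points preserves Baire category.
\end{lemma}

\begin{proof}
Let $\{U_j:j\in\omega\}$ be a base of non-empty open sets of $2^\omega$. By \cite[Section 2.3]{BJ}, for all $j$ and $m$ there is a countable family $\mathcal V_{j,m}$ of open subsets of $U_j$ such that any $m$ of them have a common point and each dense open set contains one of them. By absoluteness, this remains true in generic extensions.

Let $\dot G_m$, $m\geq1$, be names for a decreasing sequence of dense open sets. Let $\tau_m$ be a name for an element of $\prod_{j\leq m}\mathcal V_{j,m}$ all of whose entries are contained in $\dot G_m$. Below any given condition, Lemma \ref{slalom} yields $q$, $A$ and $S_m$, $m\in A$. For $m\in A$ the open set $H_m=\bigcup_{j\leq m}\bigcap_{v\in S_m}v(j)$ meets $U_0,\dots,U_m$, and $q\Vdash H_m\subset\dot G_m$. So the points lying in infinitely many $H_m$ form a ground model dense $G_\delta$ set, which $q$ forces to be contained in $\bigcap_m\dot G_m$. Thus each meager set of the extension is covered by a meager set coded in the ground model.
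\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
By Lemmas \ref{basic} and \ref{category}, Fact \ref{rect} applies to the ideals $I_{\PP_i}$, and $\prod_i\PP_i$ is dense in the corresponding product. So it is proper and $\omega^\omega$-bounding.

Let $\U$ be a P-point and $\tau$ a name for an element of $2^\omega$. Below any condition there are $\la p_i:i<N\ra\in\prod_i\PP_i$ and continuous functions $c_n:\prod_ip_i\to2$ such that this condition forces $\tau(n)=c_n(\dot x)$ for all $n$. We extend the functions $c_n$ continuously to $\prod_iX_i$ and apply (a). The resulting condition $\la q_i:i<N\ra$ forces that $\tau$ is constant on a set $A\in\U$.
\end{proof}

\section{A square adding a splitting real}\label{S7}

In this section we work in ZFC. The forcing defined below is a relative of the forcing with splitting trees (see \cite{Spi}): its conditions have to be large at all sufficiently high levels.

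Let $L_n$ be the vector space of dimension $2n$ over the two-element field, with the standard inner product $a\cdot b$, and let $X=\prod_nL_n$. An {\it event of level $n$} is a set $\{x\in X:x(n)\in S\}$, where $\emptyset\neq S\subset L_n$ and $|S|\leq2^n$. A set $Z\subset X$ is {\it $(r,k)$-wide} if it cannot be covered by $r$ or fewer events of levels $\geq k$. It is {\it wide} if for each $r$ it is $(r,k)$-wide for some $k$.

Let $\WW$ be the family of non-empty closed sets $p\subset X$ such that each non-empty set $p\cap[\sigma]$ is wide. An event of level $n$ has uniform measure at most $2^{-n}$, so $X\in\WW$. Thus $\WW$ is a Borel tree forcing. It is closed under finite unions and under non-empty intersections with clopen sets.

Let $q\leq_np$ mean that $q\subset p$ and that, for $|\sigma|\leq n$, $r\leq n$ and $k\in\omega$, if $p\cap[\sigma]$ is $(r,k)$-wide, then so is $q\cap[\sigma]$. For given $\sigma$ and $r$ only the least such $k$ matters. The resulting finitely many triples $\la\sigma,r,k\ra$ will be called the {\it $n$-requirements} of $p$. By $\mathcal E_{r,k}$ we denote the family of all sets consisting of at most $r$ events of levels $\geq k$.

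\begin{lemma}\label{cover}
For each choice of numbers $k_e$, $e\in\mathcal E_{r,k}$, there is a finite set $\mathcal F\subset\mathcal E_{r,k}$ with the following property: if, for $e\in\mathcal F$, the set $Z_e$ is $(r,k_e)$-wide and disjoint from $\bigcup e$, then $\bigcup_{e\in\mathcal F}Z_e$ is $(r,k)$-wide.
\end{lemma}

\begin{proof}
$\mathcal E_{r,k}$ is a compact subset of the power set of the countable set of events. Each level has only finitely many events, so
$$N_e=\{e'\in\mathcal E_{r,k}:e\subset e'\mbox{ and all events in $e'\setminus e$ have levels}\geq k_e\}$$
is an open neighborhood of $e$. Choose a finite $\mathcal F$ such that the sets $N_e$, $e\in\mathcal F$, cover $\mathcal E_{r,k}$. If $e'\in N_e$, then $Z_e$ misses $\bigcup e$ and is not covered by $e'\setminus e$, so it is not covered by $e'$.
\end{proof}

\begin{lemma}\label{Wfusion}
The forcing $\WW$ has fusion and preserves Baire category.
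\end{lemma}

\begin{proof}
(F1) is clear. Since events are open, the intersection of a decreasing sequence of compact $(r,k)$-wide sets is $(r,k)$-wide. It follows that $q=\bigcap_np_n$ is a condition witnessing (F2).

For (F3), let $\la\sigma,r,k\ra$ be an $n$-requirement of $p$. For $e\in\mathcal E_{r,k}$ the set $(p\cap[\sigma])\setminus\bigcup e$ is a condition. It contains some $Z_e\in D$, which is $(r,k_e)$-wide for some $k_e$. By Lemma \ref{cover}, finitely many of the sets $Z_e$ have an $(r,k)$-wide union. The union of the sets so chosen for all $n$-requirements is a condition $q\leq_np$.

Let $I$ be the $\sigma$-ideal generated by the closed sets which are not wide. By the Baire category theorem, no condition belongs to $I$. Conversely, let $B\notin I$ be a Borel set. By Solecki's theorem \cite{Sol}, $B$ contains a $G_\delta$ set $G\notin I$, and we can assume that no non-empty relatively open subset of $G$ is in $I$. Then $p=\overline G\in\WW$, and $G$ is the intersection of countably many relatively open dense subsets of $p$. By (F3), the conditions contained in any one of these form a set strongly dense below $p$, so $G$ contains a condition. Thus $I_\WW$ consists of the Borel sets in $I$. By \cite[Section 4.1]{Zbook}, $P_I$ preserves Baire category whenever $I$ is generated by closed sets.
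\end{proof}

\begin{lemma}\label{Wsplit}
The forcing $\WW$ adds no splitting reals and preserves all selective ultrafilters.
\end{lemma}

\begin{proof}
Let $\U$ be a non-principal ultrafilter on $\omega$. By Fact \ref{rect} for $N=1$ it suffices, given $p\in\WW$ and continuous functions $c_n:X\to2$, to find a condition $q\subset p$, an infinite set $A$ and $\eps<2$ such that $c_n$ has the constant value $\eps$ on $q$ for all $n\in A$, and $A\in\U$ if $\U$ is selective.

Let $B^\eps_n=c_n^{-1}[\{\eps\}]$. We call a non-empty relatively clopen set $V\subset p$ {\it $\eps$-good} if
$$\forall r\ \ \exists k\ \ \{n:V\cap B^\eps_n\mbox{ is $(r,k)$-wide}\}\in\U.$$
Each such $V$ is $0$-good or $1$-good: if $r_0$ and $r_1$ witnessed the two failures, then $V$ would not be $(r_0+r_1,k)$-wide for any $k$. Also, if $V$ is not $0$-good, then none of its subsets is. So there are $\eps$ and a non-empty relatively clopen $p_0\subset p$ all of whose non-empty relatively clopen subsets are $\eps$-good.

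Suppose that $p_j$ is a non-empty relatively clopen subset of $p_0$, and let $\la\sigma,r,k\ra$ be a $j$-requirement of $p_j$. For $e\in\mathcal E_{r,k}$ the set $V_e=(p_j\cap[\sigma])\setminus\bigcup e$ is $\eps$-good, so there is $k_e$ such that $V_e\cap B_n^\eps$ is $(r,k_e)$-wide for $\U$-many $n$. The finite set given by Lemma \ref{cover} depends only on the numbers $k_e$, so $p_j\cap[\sigma]\cap B^\eps_n$ is $(r,k)$-wide for $\U$-many $n$. Hence
$$A_j=\{n\geq j:p_j\cap B^\eps_n\leq_jp_j\}\in\U.$$
We choose $n_j\in A_j$ and put $p_{j+1}=p_j\cap B^\eps_{n_j}$. Then $q=\bigcap_jp_j$ and $A=\{n_j:j\in\omega\}$ are as required. If $\U$ is selective, then by Fact \ref{known}(b) the choices can be made so that $A\in\U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
By Lemma \ref{Wfusion} and Fact \ref{rect}, the poset $\WW\times\WW$ is proper and $\omega^\omega$-bounding. In view of Lemma \ref{Wsplit}, it remains to show that
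$$\tau=\{n\in\omega:\dot x_0(n)\cdot\dot x_1(n)=1\},$$
where $\dot x_0$ and $\dot x_1$ are the two generic points, is forced to be a splitting real.

Suppose that $\la p_0,p_1\ra$ decides whether $n\in\tau$, and let $S_i=\{x(n):x\in p_i\}$. Then the inner product is constant on $S_0\times S_1$. So, for $a\in S_0$, the subspaces spanned by $S_0-a$ and by $S_1$ are orthogonal, which gives $|S_0||S_1|\leq2^{2n}$. Hence $p_0$ or $p_1$ is contained in an event of level $n$. Both conditions are $(1,k)$-wide for some $k$, so this happens for only finitely many $n$. Thus no condition forces that an infinite ground model set is contained in $\tau$ or disjoint from it.
\end{proof}

\end{document}
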